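\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Generic smoothness for contact instantons]{Generic smoothness of moduli spaces of contact instantons, for every structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

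\begin{abstract}
Baraglia and Hekmati proved that the moduli space of irreducible contact instantons on a $K$-contact $5$-manifold is smooth where an obstruction group vanishes, and they proved this vanishing under curvature hypotheses. We show that for every $K$-contact form and a generic compatible metric, the instantons with full holonomy are unobstructed, for all compact semisimple structure groups and both signs of the equation. Neither the contact form nor the form of the equation is perturbed. The same proof extends the Freed--Uhlenbeck generic metrics theorem on $4$-manifolds from $SU(2)$ and $SO(3)$ to all compact groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected $K$-contact $5$-manifold with contact form $\eta$, and let $P\to M$ be a principal bundle with compact structure group $G$. A connection $A$ on $P$ is a self-dual or anti-self-dual \emph{contact instanton} if $*F_A=\pm\eta\wedge F_A$ \cite{KZ}.

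\subsection*{Known results}
For $G$ connected and semisimple, Baraglia and Hekmati \cite{BH} constructed the moduli space $\mathcal M^*$ of irreducible contact instantons. Let $H^i_B(\g_P)$ be the cohomology of the basic deformation complex of $A$, and let $\ind(A)=\sum(-1)^i\dim H^i_B(\g_P)$ be its transverse index. Their main structure theorem is as follows \cite[Corollary 3.8, Proposition 3.10]{BH}:
\begin{quote}
\emph{If $A$ is irreducible and $H^2_B(\g_P)=0$, then near $[A]$ the space $\mathcal M^*$ is a smooth manifold of dimension $-\ind(A)$.}
\end{quote}
They prove the vanishing of $H^2_B$ in three situations \cite[\S4.1]{BH}. For anti-self-dual instantons it holds if $M$ is Sasakian with positive transverse scalar curvature, or transverse Calabi--Yau. For either sign it holds if the transverse scalar curvature is positive and the appropriate half of the transverse Weyl tensor vanishes. Later work includes a Hitchin--Kobayashi correspondence \cite{BH2} and dimension computations in the transverse Calabi--Yau case \cite{AB}.

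On $4$-manifolds, curvature hypotheses can be replaced by genericity of the metric when $G$ is $SU(2)$ or $SO(3)$. This is the theorem of Freed and Uhlenbeck \cite{FU}, \cite[\S4.3]{DK}. There are equivariant versions for $SU(2)$ \cite{Br,Ch}, and Wang \cite{Wa} studies perturbations of foliated $SU(2)$ moduli spaces. The Freed--Uhlenbeck argument uses $\dim\g=3$. In higher rank one instead changes the equation by holonomy perturbations \cite{Kr}. The argument also uses all variations of the conformal structure, which are not available once $\eta$ is fixed. To my knowledge, no generic metrics theorem was known for a fixed contact form, even for $SU(2)$, and none was known for groups of higher rank, even on $4$-manifolds.

\subsection*{New results}
Let $\h_A\subset\g_P$ be the smallest parallel subbundle in which $F_A$ takes values. By the Ambrose--Singer theorem it is the bundle of holonomy algebras. Let $\kk_A$ be the orthogonal complement in $\h_A$ of the global parallel sections of $\h_A$. The basic deformation complex restricts to any parallel subbundle of $\g_P$. Spaces of metrics carry the $C^\infty$ topology, so residual subsets are dense.

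\begin{mainthm}\label{A}
Let $\cR$ be the space of $K$-contact metrics on $M$ with the given contact form $\eta$. For every $g$ in a residual subset of $\cR$, the following hold for all compact Lie groups $G$, all principal $G$-bundles $P$, and both signs of the equation.
\begin{enumerate}
\item Every contact instanton $A$ has $H^2_B(\kk_A)=0$.
\item Let $G$ be connected and semisimple. The instantons with holonomy group $G$ have $H^2_B(\g_P)=0$. They form an open subset of $\mathcal M^*$ which is a smooth manifold, of dimension $-\ind(A)$ at $[A]$.
\item Suppose in addition that $M$ is simply connected. Then every irreducible instanton has a compact connected semisimple holonomy group, so {\rm(2)} applies to it after reduction to that group. The whole of $\mathcal M^*$ is smooth of the expected dimension if $G$ is $SU(2)$ or $SO(3)$, or if $G=PU(p)$ with $p$ prime and $P$ does not lift to $SU(p)$.
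\end{enumerate}
\end{mainthm}

The Reeb flow may be regular, quasi-regular or irregular. The proof also gives the following.

\begin{mainthm}\label{B}
Let $M$ be a closed connected oriented $4$-manifold. For a residual set of Riemannian metrics, every anti-self-dual connection $A$, with any compact structure group, has the property that $d_A^+\colon\Omega^1(\h_A)\to\Omega^+(\h_A)$ is surjective. Statements {\rm(2)} and {\rm(3)} of Theorem~\ref{A} hold for these metrics, with the usual deformation complex in place of the basic one.
\end{mainthm}

For example, let $M$ be a Boothby--Wang circle bundle over a quintic surface. The quintic is not hyperk\"ahler and has no metric of positive scalar curvature, by Seiberg--Witten theory \cite{Wi}. So the curvature hypotheses of \cite{BH} fail for every $g\in\cR$. Theorem~\ref{A} applies, and instantons with holonomy $SU(2)$ exist by pulling back those of Taubes \cite{Ta}.

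The bundle $\kk_A$ in (1) cannot be replaced by $\g_P$, even for irreducible $A$, or by $\h_A$. To see this, take a Boothby--Wang bundle over the product $N$ of two surfaces of genus $2$. An irreducible flat $SU(2)$ connection on $N$ pulls back to an irreducible instanton for every metric. It has $\ind(A)=\frac32\chi(N)=6$, so $H^2_B(\g_P)\ne0$. Likewise $d+i\eta$ is a self-dual $U(1)$ instanton for every metric, with $\dim H^2_B(\h_A)=b^-(N)>0$. Note also that generic metrics in $\cR$ are not Sasakian, so we make no claim about K\"ahler structures on the moduli spaces.

\subsection*{Method}
As in \cite{FU}, Sard's theorem shows that for a generic metric certain components of an obstruction $\phi$ are pointwise orthogonal to components of $F_A$. The new step, Theorem~\ref{local}, shows that they are then orthogonal to all covariant derivatives of those components, provided the metric satisfies no algebraic differential equation. For such a metric, any identity satisfied by $(A,\phi)$ can be formally differentiated with respect to the metric. We use variations that oscillate with a complex null phase. Their leading terms obey a transport equation which detects the holonomy algebra.

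The formal differentiation uses Johnson's K\"ahler differentials of differential fields \cite{Jo}. Complex null phases are familiar from inverse problems \cite{SU}. Theorem~\ref{local} plays the role that Petri's condition plays for holomorphic curves in \cite{We}.

\section{Set-up and the local theorem}\label{setup}

We treat two cases together.

\smallskip\noindent
\textbf{(C)} $M$ is as in Theorem~\ref{A}, with Reeb field $\xi$, and $H=\ker\eta$, $\omega=d\eta$. The closure of the Reeb flow is a torus $T$. The space $\cR$ is identified with the space of $T$-invariant $\omega$-compatible metrics on $H$. We give $H$ either orientation, which covers both signs of the equation.

\smallskip\noindent
\textbf{(R)} $M$ is as in Theorem~\ref{B}, $H=TM$, and $\cR$ is the space of all metrics. We put $\xi=0$, $\omega=0$ and $T=\{1\}$.

\smallskip
Forms on $H$ are regarded as forms on $M$ annihilated by $\xi$, and are called horizontal. A metric splits $\Lambda^2H^*=\Lambda^+\oplus\Lambda^-$. An \emph{instanton} is a connection whose curvature is a section of $\Lambda^-\otimes\g_P$. For a parallel subbundle $W\subset\g_P$ put
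\[
\cH^2_A(W)=\{\phi\in\Gamma(\Lambda^+\otimes W): d_A\phi=0\}.
\]
In case (R) this is the cokernel of $d_A^+$. In case (C) it is $H^2_B(W)$, by the Hodge theory in the proof of \cite[Proposition 3.3]{BH}.

Write $\alpha\cdot\beta$ for the wedge product of horizontal $2$-forms divided by a fixed volume form of $H$. The choice of volume form is immaterial, and in coordinates we use the coordinate one. This pairing is nondegenerate, and $\Lambda^+\cdot\Lambda^-=0$. Put
\[
K^\pm=\{\alpha\in\Lambda^\pm:\alpha\cdot\omega=0\}.
\]
For at least one sign we have $K^\pm=\Lambda^\pm$.

Conformal structures on $H$ correspond diffeomorphically to the definite subbundles $\Lambda^-$ \cite[\S1.1]{DK}. In case (C), compatible metrics correspond to the conformal structures for which $\omega$ lies in $\Lambda^+$ or in $\Lambda^-$, according to the orientation. This gives the following description.
\begin{equation}\label{graph}
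\parbox{0.86\textwidth}{Near a given metric, the conformal classes in $\cR$ correspond to the small invariant sections $m$ of $\Hom(K^-,K^+)$. The new $\Lambda^-$ is the graph of $m$, where $m(\omega)=0$ if $\omega\in\Lambda^-$.}
\end{equation}

\subsection*{A chart}
In case (R), fix any coordinate box $U$, and put $n=4$ and $S=U$.

In case (C), the torus $T$ acts effectively, so it has a free orbit. Let $\xi,Y_1,\dots,Y_{r-1}$ be a basis of its Lie algebra, and take a flow box for $\xi=\partial_t$ at a point of this orbit. On the $4$-dimensional symplectic leaf space $U$ of the box, the $Y_j$ induce pointwise independent Hamiltonian vector fields. Their Hamiltonians $\eta(Y_j)$ are $T$-invariant, so they Poisson commute. Hence $r\le3$, and the Darboux--Carath\'eodory theorem gives coordinates on $U$ with
\[
\omega=dx^1\wedge dx^3+dx^2\wedge dx^4,\qquad Y_j=\partial_{5-j}.
\]
Put $n=5-r\in\{2,3,4\}$, and let $S$ be the slice on which $t$ and the $x^i$ with $i>n$ vanish. After shrinking, $U$ is a box and $T\times S\to M$ is an open embedding. Invariant horizontal tensors have coefficients depending only on $x^1,\dots,x^n$.

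By the Gram--Schmidt process, each $g\in\cR$ has a unique orthonormal coframe on $U$ of the following form. In case (R), $e=C\,dx$. In case (C),
\[
\binom{e^1}{e^2}=C\binom{dx^1}{dx^2},\qquad
\binom{e^3}{e^4}=(C^{t})^{-1}\left(\binom{dx^3}{dx^4}+B\binom{dx^1}{dx^2}\right).
\]
Here $C$ is upper triangular with positive diagonal, and $B$ is symmetric. Let $\gamma=(\gamma_j)$ be the list of free entries of these matrices. There are ten in case (R) and six in case (C). Any small change of $\gamma$ with compact support in $S$ comes from a metric in $\cR$.

The six forms $e^{12}\pm e^{34}$, $e^{13}\pm e^{24}$, $e^{14}\pm e^{23}$ contain bases of $\Lambda^\pm$ and of $K^\pm$. We call these the \emph{standard bases}. Their coefficients, like those of $g$ and $g^{-1}$, are polynomials over $\mathbb Q$ in $\gamma$ and the $1/C_{ii}$.

A \emph{differential polynomial} is a polynomial over $\mathbb Q$ in the $\gamma_j$ and their derivatives with respect to $x^1,\dots,x^n$. Call $g$ \emph{transcendental} if no nonzero differential polynomial, evaluated on $g$, vanishes identically on a nonempty open subset of $U$.

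\begin{lemma}\label{trans}
Transcendental metrics are residual in $\cR$.
\end{lemma}

\begin{proof}
Fix a nonzero differential polynomial and a ball in $S$. The metrics for which the polynomial is not identically zero on the ball form an open set. This set is dense, because any finite jet of $\gamma$ at the centre can be perturbed arbitrarily. There are countably many polynomials, and countably many balls suffice.
\end{proof}

On $\so(\ell)$ we use the invariant form $\langle s,s'\rangle=-\operatorname{tr}(ss')$.

\begin{theorem}\label{local}
Let $g$ be transcendental. Let $A=\sum A_i\,dx^i$ and $\phi$ be a smooth $1$-form and $2$-form on $U$ with values in $\so(\ell)$, whose coefficients depend only on $x^1,\dots,x^n$. Assume that $A_1=0$, that $F=F_A$ is anti-self-dual, that $\phi$ is self-dual, and that $d_A\phi=0$. Suppose that
\begin{equation}\label{orth}
\langle\alpha\cdot\phi,\ \beta\cdot F\rangle=0\qquad\text{for all }\alpha\in K^+,\ \beta\in K^-.
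\end{equation}
Then, with $\nabla_i=\partial_i+[A_i,\,\cdot\,]$,
\begin{equation}\label{concl}
\langle\alpha\cdot\phi,\ \nabla_{i_1}\cdots\nabla_{i_k}(\beta\cdot F)\rangle=0
\end{equation}
for all $k\geq 0$, all $i_1,\dots,i_k\in\{1,2,3,4\}$, and all $\alpha,\beta$ in the standard bases of $K^+,K^-$.
\end{theorem}

\section{Proof of the local theorem}

Write $\psi^+=\phi$ and $\psi^-=F$, so that $d_A\psi^\pm=0$. Suppose, for a contradiction, that one of the functions $f_0$ on the left of \eqref{concl} is not identically zero.

\subsection{Passing to a differential field}
Let $R\subset C^\infty(U)$ be the $\mathbb Q$-algebra generated by the $\gamma_j$, the $1/C_{ii}$, the coefficients of $A$ and $\phi$, and all their derivatives. Let $\Sigma$ be the multiplicative set of functions $f_0^kp(\gamma)$, where $k\ge0$ and $p$ is a nonzero differential polynomial. Since $g$ is transcendental, $0\notin\Sigma$. So $R$ has a minimal prime ideal $\mathfrak p$ disjoint from $\Sigma$.

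This ideal is stable under each $\partial_i$. Indeed $R$ is reduced, so $R_{\mathfrak p}$ is a field. Thus for $f\in\mathfrak p$ there is $h\notin\mathfrak p$ with $fh=0$. Then $h^2\partial_if=h\,\partial_i(fh)-fh\,\partial_ih=0$, and so $\partial_if\in\mathfrak p$.

Let $L$ be an algebraic closure of the fraction field of $R/\mathfrak p$. In characteristic zero derivations extend uniquely to algebraic extensions, so $L$ has commuting derivations $\partial_1,\dots,\partial_n$. We set $\partial_i=0$ for $i>n$. In $L$:
\begin{itemize}
\item all the equations assumed in Theorem~\ref{local} hold, and $f_0\neq0$;
\item the $\gamma_j$ and all their derivatives are algebraically independent over $\mathbb Q$.
\end{itemize}
These properties persist in any differential field extension.

For the rest of this section, vectors and forms have coefficients in $L$, the spaces $\Lambda^\pm$ and $K^\pm$ are the $L$-spans of their standard bases, and $\g=\so(\ell,L)$. Tensor products are over $L$ unless indicated. If a matrix over $\mathbb Q(\gamma)$ has a given rank for all allowed real values of $\gamma$, then it has that rank over $L$. In particular, the quadratic form $q=(g^{ij})_{i,j\le n}$ on the span of $dx^1,\dots,dx^n$ is nondegenerate and has nonzero diagonal entries.

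\subsection{Null phases}

\begin{lemma}\label{phases}
After replacing $L$ by an algebraically closed differential extension, there are $u_1,\dots,u_n\in L$ such that the $du_i$ are linearly independent, $\partial_1u_i\neq0$, $q(du_i,du_i)=0$, and $q(du_i,du_j)\ne0$ for $i\ne j$.
\end{lemma}

\begin{proof}
We adjoin the $u_i$ one at a time. Let $L'$ be an algebraic closure of $L(t_I)$, where the $t_I$ are indeterminates indexed by the multi-indices in $2,\dots,n$. Put $u=t_\emptyset$, and extend $\partial_2,\dots,\partial_n$ to $L'$ so that $\partial^Iu=t_I$. Choose $z\in L'$ such that $z\,dx^1+\sum_{j\ge2}(\partial_ju)dx^j$ is null. Then $z\ne0$, because $g^{22}\ne0$. Extend $\partial_1$ by $\partial_1t_I=\partial^Iz$. The commutators of the $\partial_i$ are derivations vanishing on $L$ and on each $t_I$, so they vanish. By construction $du$ is null.

If $n\ge3$, the quadric $q=0$ is irreducible and spans $L^n$. The point $du$ has transcendence degree $n-1$ over $L$, so it is a generic point of the quadric and lies in no hyperplane defined over $L$. It is therefore independent of the earlier $du_i$ and orthogonal to none of them. If $n=2$, the two choices of $z$ give the two null lines, which are not orthogonal. We use one for $u_1$ and the other for $u_2$.
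\end{proof}

Put $X_i=g^{-1}du_i$. These vectors form a basis of the span of $g^{-1}dx^1,\dots,g^{-1}dx^n$.

\subsection{Oscillating variations}
Let $\cD=L[\partial_1,\dots,\partial_n]$ be the ring of differential operators. It is a Noetherian domain, so it has a division ring of fractions $Q$, and $Q\otimes_{\cD}-$ is exact \cite[\S2.1]{MR}. The order of an operator extends to $Q$, with $\ord0=-\infty$ and
\[
\ord(pp')=\ord p+\ord p',\qquad \ord(p+p')\le\max(\ord p,\ord p').
\]
Let $\cQ=Q\epsilon$ be the left $Q$-vector space on one symbol $\epsilon$, with $\ord(p\epsilon)=\ord p$. The order of an element of $\g\otimes\cQ$ is the largest order of its components.

Let $\cS=\cQ((\lambda^{-1}))$ be the space of formal series $\sum_{j\le k}s_j\lambda^j$ with $s_j\in\cQ$ and $k\in\mathbb Z$. We write $O(\lambda^k)$ for such a series. The ring $\cD$ acts on $\cS$ coefficientwise. Thus $\nabla_i$ and $d_A$ act on $\g\otimes\cS$-valued forms and obey the Leibniz rule.

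The next lemma provides a formal first variation proportional to $e^{\lambda u}$.

\begin{lemma}\label{deriv}
Given $u\in L$ and $\dot\gamma_j\in L$, there is a derivation $\delta\colon L\to\cS$ with
\[
\delta\gamma_j=\dot\gamma_j\epsilon,\qquad
\delta(\partial_if)=\bigl(\partial_i+\lambda(\partial_iu)\bigr)\delta f\quad\text{for all }f\in L.
\]
\end{lemma}

\begin{proof}
The operators $\partial_i+\lambda(\partial_iu)$ commute with each other, and have the same commutators with $L$ as the $\partial_i$. They define a ring homomorphism $\cD\to\cD[\lambda]$ fixing $L$. Setting $\lambda=0$ shows that it is injective. So it extends to an embedding of $Q$ in the division ring $Q((\lambda^{-1}))$. In this proof, regard $\cS$ as a left $Q$-vector space through this embedding.

The space $\Omega$ of K\"ahler differentials of $L$ over $\mathbb Q$, with universal derivation $\mathbf d$, is a left $\cD$-module by $\partial_i(f\,\mathbf dh)=(\partial_if)\,\mathbf dh+f\,\mathbf d(\partial_ih)$ \cite{Jo}. In characteristic zero, algebraically independent elements have linearly independent differentials. Hence the elements $\partial^I\mathbf d\gamma_j$ are independent over $L$, which means that the $\mathbf d\gamma_j$ freely generate a $\cD$-submodule. By exactness they are $Q$-linearly independent in $Q\otimes_{\cD}\Omega$. Choose a $Q$-linear map $Q\otimes_{\cD}\Omega\to\cS$ sending $\mathbf d\gamma_j$ to $\dot\gamma_j\epsilon$, and compose it with $\mathbf d$.
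\end{proof}

We apply $\delta$ to tensors through their coordinate components.

\subsection{The transport equation}\label{transportsec}
Let $u$ be one of the $u_i$, and put $\zeta=du$ and $X=g^{-1}\zeta$. Complete $\zeta$ to a basis $\zeta,\zeta^*,\theta^+,\theta^-$ of covectors whose only nonzero inner products are $g(\zeta,\zeta^*)=g(\theta^+,\theta^-)=1$. After exchanging $\theta^+$ and $\theta^-$ if necessary, $\Lambda^\pm$ has the basis
\[
\sigma^\pm:=\zeta\wedge\theta^\pm,\qquad \zeta\wedge\zeta^*\pm\theta^+\wedge\theta^-,\qquad \zeta^*\wedge\theta^\mp.
\]
The kernel of $\zeta\wedge$ on $\Lambda^\pm$ is therefore $L\sigma^\pm$. Moreover,
\begin{equation}\label{nonorth}
\sigma^\pm\cdot K^\pm\ne0.
\end{equation}
This is clear if $K^\pm=\Lambda^\pm$. Otherwise the orthogonal complement of $K^\pm$ in $\Lambda^\pm$ is $L\omega$, and $\omega\cdot\omega\ne0$ whereas $\sigma^\pm\cdot\sigma^\pm=0$.

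Choose any $\mu^+\in K^+$ and $\mu^-\in K^-$. By \eqref{graph}, the linear map taking a variation $\dot\gamma$ to the variation of $\Lambda^-$ has image $\Hom(K^-,K^+)$. This is a rank condition, so it holds over $L$. Choose $\dot\gamma$ inducing $\beta\mapsto(\mu^-\cdot\beta)\mu^+$. By orthogonality, the variation of $\Lambda^+$ is then $\alpha\mapsto-(\mu^+\cdot\alpha)\mu^-$.

Let $\delta$ be given by Lemma~\ref{deriv} for this $u$ and $\dot\gamma$, and put $a=\delta A$. Expanding $\psi^\pm$ in the standard basis shows that the $\Lambda^\mp$-component of $\delta\psi^\pm$ is
\begin{equation}\label{rho}
\rho^\pm=\mp\,\mu^\mp\otimes(\mu^\pm\cdot\psi^\pm)\,\epsilon.
\end{equation}
It does not involve $\lambda$.

\begin{lemma}\label{wkb}
\leavevmode
\begin{enumerate}
\item[(a)] We have $a=O(1)$ and $a(X)=O(\lambda^{-1})$. There are $y^\pm\in\g\otimes\cQ$ with
\[
\delta\psi^\pm=\lambda\,\sigma^\pm\otimes y^\pm+O(1).
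\]
\item[(b)] Fix a sign and suppose that $\sigma^\mp\cdot\mu^\mp\ne0$. If $w\in\g$ and $\langle w,y^\pm\rangle=0$, then $w$ is orthogonal to $\nabla_X^k(\mu^\pm\cdot\psi^\pm)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\delta$ to $d_A\psi^\pm=0$ gives
\begin{equation}\label{lin}
d_A\delta\psi^\pm+\lambda\,\zeta\wedge\delta\psi^\pm+[a\wedge\psi^\pm]=0.
\end{equation}
Write $\delta\psi^\pm=\rho^\pm+\sum_{j\le k}\chi_j\lambda^j$, with $k\geq1$ and $\chi_j\in\Lambda^\pm\otimes\g\otimes\cQ$. Suppose for the moment that $a=O(\lambda^{k-1})$.

The coefficient of $\lambda^{k+1}$ in \eqref{lin} gives $\zeta\wedge\chi_k=0$, so $\chi_k=\sigma^\pm\otimes y$ for some $y$. The coefficient of $\lambda^k$ gives
\[
d_A(\sigma^\pm\otimes y)+\zeta\wedge\chi_{k-1}=
\begin{cases}0,&k\ge2,\\-\zeta\wedge\rho^\pm,&k=1.\end{cases}
\]
Take the wedge product with $\theta^\mp$. The term containing $\chi_{k-1}$ disappears, since $\sigma^\mp\cdot\Lambda^\pm=0$. The linear function $\vartheta\mapsto\theta^\mp\wedge\vartheta\wedge\sigma^\pm$ on covectors is nonzero and vanishes on $\zeta,\theta^+,\theta^-$. It is thus a nonzero multiple of $\vartheta\mapsto\vartheta(X)$. Using \eqref{rho}, we obtain $c\in L$ and $c'\in L\setminus\{0\}$ with
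\begin{equation}\label{transport}
(\nabla_X+c)\,y=
\begin{cases}0,&k\ge2,\\ c'(\sigma^\mp\cdot\mu^\mp)(\mu^\pm\cdot\psi^\pm)\,\epsilon,&k=1.\end{cases}
\end{equation}
Since $q$ is nondegenerate, $X$ acts as an element of $\cD$ of order exactly one. Hence
\begin{equation}\label{order}
\ord\bigl((\nabla_X+c)y\bigr)=\ord y+1.
\end{equation}
In particular $\chi_k=0$ if $k\ge2$.

Because $A_1=0$, we have $a(\partial_1)=0$ and $\delta F_{1j}=(\partial_1+\lambda(\partial_1u))\,a(\partial_j)$. As $\partial_1u\ne0$, the bound $\delta F=O(\lambda^k)$ implies $a=O(\lambda^{k-1})$. So for $\psi^-=F$ our provisional assumption always holds. Descending induction on $k$ gives $\delta F=O(\lambda)$, and thus $a=O(1)$. The assumption then holds for $\psi^+$ too, for every $k\ge1$, and the same induction applies. This proves the formula for $\delta\psi^\pm$, with $y^\pm$ satisfying the case $k=1$ of \eqref{transport}.

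Let $a^{(0)}$ be the coefficient of $\lambda^0$ in $a$. The identity $\delta F=d_Aa+\lambda\zeta\wedge a$ gives $\zeta\wedge a^{(0)}=\sigma^-\otimes y^-$. Contracting with $X$ gives $a^{(0)}(X)=0$. This completes (a).

For (b), put $s=\mu^\pm\cdot\psi^\pm$ and $W=\{w\in\g:\langle w,y^\pm\rangle=0\}$. We have $(\nabla_X+c)y^\pm=c''s\epsilon$ with $c''\ne0$, so $\ord y^\pm<0$ by \eqref{order}. For $w\in W$,
\[
0=(X+c)\langle w,y^\pm\rangle=\langle\nabla_Xw,y^\pm\rangle+c''\langle w,s\rangle\,\epsilon.
\]
The first term on the right has negative order, while the second is zero or has order zero. So both vanish. Thus $W$ is $\nabla_X$-invariant and orthogonal to $s$. Then $W^\perp$ is $\nabla_X$-invariant and contains $s$, which proves (b).
\end{proof}

\subsection{One null direction generates all derivatives}
Define
\[
V_i^\pm=\operatorname{span}_L\{\nabla_{X_i}^k(\mu\cdot\psi^\pm):k\ge0,\ \mu\in K^\pm\}\subset\g.
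\]

\begin{lemma}\label{parallel}
The space $V^\pm=V_i^\pm$ is independent of $i$, and is invariant under $\nabla_1,\dots,\nabla_4$.
\end{lemma}

\begin{proof}
Fix a sign and indices $i\ne j$. Use the construction of \S\ref{transportsec} with $u=u_i$, $X=X_i$ and arbitrary $\mu^+,\mu^-$. Put $V=V_j^\pm$, and let a bar denote reduction modulo $V$. The map
\[
b\colon V\to(\g/V)\otimes\cS,\qquad b(s)=\overline{\delta s},
\]
is $L$-linear by the Leibniz rule. Let $Y=\sum Y^l\partial_l$ be a vector with $\nabla_YV\subset V$. Applying $\delta$ to $\nabla_Ys$, for $s\in V$, gives
\begin{equation}\label{second}
b(\nabla_Ys)=\bigl(\nabla_Y+\lambda\,du(Y)\bigr)b(s)+\sum_{l=1}^4\overline{\nabla_ls}\;\delta Y^l+\overline{[a(Y),s]}.
\end{equation}

\emph{Step 1: $b=O(\lambda^{-1})$.} Write $\delta(g^{-1})=\dot h\,\epsilon$, where $\dot h$ has coefficients in $L$. Applying $\delta$ to $q(du_j,du_j)=0$ gives
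\[
2\bigl(X_j+\lambda\,du(X_j)\bigr)\delta u_j=-\dot h(du_j,du_j)\,\epsilon.
\]
Here $du(X_j)\ne0$ by Lemma~\ref{phases}. Hence $\delta u_j=O(\lambda^{-1})$, and so $\delta(du_j)=O(1)$ and $\delta X_j=O(1)$. Take $Y=X_j$ in \eqref{second}. The last two terms are then $O(1)$. If $b\neq0$, let $\lambda^k$ be the highest power occurring in $b$; it exists because $V$ has finite dimension. If $k\ge0$, the coefficient of $\lambda^{k+1}$ in \eqref{second} shows that the coefficient of $\lambda^k$ in $b$ vanishes, a contradiction.

\emph{Step 2: $V_i^\pm\subset V$.} By \eqref{nonorth} there is $\beta$ in the standard basis of $K^\pm$ with $\beta\cdot\sigma^\pm\ne0$. We have $\beta\cdot\psi^\pm\in V$ and $\delta\beta=O(1)$. Lemma~\ref{wkb}(a) gives
\[
b(\beta\cdot\psi^\pm)=\lambda(\beta\cdot\sigma^\pm)\,\overline{y^\pm}+O(1).
\]
So $y^\pm\in V\otimes\cQ$ by Step 1. Using \eqref{nonorth} again, choose $\mu^\mp$ with $\sigma^\mp\cdot\mu^\mp\ne0$. Lemma~\ref{wkb}(b), applied to all $w\in V^\perp$, gives $\nabla_{X_i}^k(\mu^\pm\cdot\psi^\pm)\in V$. Since $\mu^\pm$ is arbitrary, $V_i^\pm\subset V_j^\pm$.

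By symmetry all the $V_i^\pm$ are equal to $V$. So $V$ is invariant under every $\nabla_{X_i}$, that is,
\begin{equation}\label{hor}
\nabla_{g^{-1}dx^l}V\subset V\qquad(l\le n).
\end{equation}
This finishes the proof if $n=4$, and in particular in case (R).

\emph{Step 3: the remaining directions in case {\rm(C)}.} We may now take $Y=X$ in \eqref{second}. Since $du(X)=0$, Step 1 and Lemma~\ref{wkb}(a) give
\[
\sum_l\overline{\nabla_ls}\;\delta X^l=O(\lambda^{-1}).
\]
Now $\delta X=\dot h(du)\,\epsilon+\sum_{l\le n}(g^{-1}dx^l)\,\delta(\partial_lu)$, and the last sum contributes nothing by \eqref{hor}. Hence $\nabla_{\dot h(du)}V\subset V$.

This holds for each $u=u_i$, so $\nabla_{\dot h(dx^1)}V\subset V$. As $\mu^\pm$ vary, the tensors $\dot h$ span the tangent space to the compatible inverse metrics. For real $\gamma$, that tangent space consists of the real parts of the complex symmetric bilinear forms on $H^*\cong\mathbb C^2$. Contraction with the nonzero covector $dx^1$ maps it onto $H$. This is a rank condition, so the vectors $\dot h(dx^1)$ span $L^4$.
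\end{proof}

\subsection{Conclusion}
Use \S\ref{transportsec} with $u=u_i$, where $i$ is $1$ or $2$, and write $\sigma_i^\pm$ for $\sigma^\pm$. Apply $\delta$ to \eqref{orth}, with $\alpha,\beta$ in the standard bases. By Lemma~\ref{wkb}(a), the coefficient of $\lambda$ is
\begin{equation}\label{final}
(\alpha\cdot\sigma_i^+)\,\langle y^+,\beta\cdot\psi^-\rangle+(\beta\cdot\sigma_i^-)\,\langle\alpha\cdot\psi^+,y^-\rangle=0.
\end{equation}
By bilinearity this holds for all $\alpha\in K^+$ and $\beta\in K^-$.

Suppose that $K^+=\Lambda^+$. Choose $\mu^+$ with $\sigma_i^+\cdot\mu^+\ne0$ and $\beta$ with $\beta\cdot\sigma_i^-\ne0$, and let $\mu^-$ be arbitrary. If $\alpha\cdot\sigma_i^+=0$, then \eqref{final} gives $\langle\alpha\cdot\psi^+,y^-\rangle=0$. By Lemma~\ref{wkb}(b), $\alpha\cdot\psi^+$ is then orthogonal to $V_i^-=V^-$.

The forms $\sigma_1^+$ and $\sigma_2^+$ are not proportional. Otherwise $du_1$ and $du_2$ would lie in one isotropic plane, contrary to Lemma~\ref{phases}. So their orthogonal complements together span $\Lambda^+$, and $\alpha\cdot\psi^+\perp V^-$ for all $\alpha\in\Lambda^+$. By Lemma~\ref{parallel}, $(V^-)^\perp$ is invariant under all $\nabla_l$. Hence $V^+\perp V^-$.

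If $K^+\ne\Lambda^+$, then $K^-=\Lambda^-$, and the same argument with the signs exchanged gives $V^+\perp V^-$.

By Lemma~\ref{parallel}, $f_0$ is the inner product of an element of $V^+$ with an element of $V^-$. So $f_0=0$ in $L$. This contradiction proves Theorem~\ref{local}.\qed

\section{The consequence of Sard's theorem}

Let $E\to M$ be a $T$-equivariant Euclidean vector bundle. Call a metric connection on $E$ \emph{admissible} if it is $T$-invariant and the Reeb flow acts on $E$ by parallel transport. Admissible connections differ by invariant horizontal $1$-forms. In case (R) every metric connection is admissible.

\begin{proposition}\label{sard}
For $g$ in a residual subset of $\cR$, equation \eqref{orth} holds on $M$ for every $E$, every admissible instanton $A$ on $E$, and every $\phi\in\cH^2_A(\so(E))$.
\end{proposition}

\begin{proof}
Each $E$ is an invariant subbundle of $M\times\mathbb V$, for one of the countably many orthogonal representations $\mathbb V$ of $T$ \cite{Se}. The space of invariant orthogonal projections of $M\times\mathbb V$ is separable, and nearby projections have isomorphic images. So there are countably many $E$ up to isomorphism, and we may fix one.

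Let $\mathcal Z$ be the set of pairs $(g,A)$ with $A$ an admissible $g$-instanton, in the $C^\infty$ topology. For such a pair the complex
\[
\Gamma(\so(E))^T\xrightarrow{\ d_A\ }\Gamma(H^*\otimes\so(E))^T\xrightarrow{\ d_A^+\ }\Gamma(\Lambda^+\otimes\so(E))^T
\]
is transversally elliptic. It is therefore Fredholm after completion in the Sobolev norms $L^2_5,L^2_4,L^2_3$, and its second cohomology is $\cH^2(g,A):=\cH^2_A(\so(E))$; see \cite{At} and \cite[\S3.1, \S5]{BH}. Note that each $\phi\in\cH^2(g,A)$ is $T$-invariant, because its Lie derivative along $\xi$ is $i_\xi d_A\phi=0$. Let $\cN(g,A)\subset\cH^2(g,A)$ be the subspace defined by \eqref{orth}.

Fix $(g_0,A_0)\in\mathcal Z$ and put $\cN_0=\cN(g_0,A_0)$. By the implicit function theorem, an invariant gauge transformation takes any admissible connection near $A_0$ to $A_0+a$, with $a$ small and $d_{A_0}^*a=0$. Let $m_g$ correspond to $g$ as in \eqref{graph}. On this slice the $g$-instanton equation reads
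\[
\Phi(g,a):=F^+_{A_0+a}-m_g(F^-_{A_0+a})=0,
\]
where the signs refer to $g_0$.

A form $\phi$ is $L^2$-orthogonal to the image of the full derivative of $\Phi$ at $(g_0,0)$ exactly when $\phi\in\cH^2(g_0,A_0)$ and $\int_M\langle\phi,m(F_{A_0})\rangle=0$ for every invariant section $m$ of $\Hom(K^-,K^+)$. The tensor in \eqref{orth} is itself invariant, so this means that $\phi\in\cN_0$. Let $\Pi$ be the $L^2$-projection onto $\cN_0^\perp$. We can then choose a finite-dimensional space $\mathcal W$ of smooth sections $m$ such that the derivative of $\Pi\Phi$, in the directions of $\mathcal W$ and $a$, is onto $\cN_0^\perp$ at $(g_0,0)$.

Choose a small open neighbourhood $\mathcal U$ of $g_0$ and a small closed ball $\mathcal B$ about $0$ in the slice. Then this surjectivity persists on a neighbourhood of $\mathcal U\times\mathcal B$. Also, since Fredholm maps are locally proper, the zero set of $\Pi\Phi$ in $\mathcal U\times\mathcal B$ is proper over $\mathcal U$. Let $\mathcal U'$ be the set of $g\in\mathcal U$ for which $\partial_a(\Pi\Phi)$ is surjective at all zeros in $\mathcal B$. It is open by properness. It is dense in $\mathcal U$ by Sard's theorem, applied to the finite-dimensional families $m_g+\mathcal W$.

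At a zero of $\Phi$, the operator $\partial_a\Phi$ is, up to a bundle isomorphism, the restriction to the slice of $d^+_{A_0+a}$ for the metric $g$. We conclude that $(g_0,A_0)$ has a neighbourhood in $\mathcal Z$ on which
\[
\dim\cH^2(g,A)\le\dim\cN_0
\]
unless $g$ lies in the nowhere dense set $\mathcal U\setminus\mathcal U'$.

For each $d\ge0$, the set $\mathcal Z_d=\{(g,A):\dim\cN(g,A)=d\}$ is second countable. It is thus covered by countably many such neighbourhoods with centres in $\mathcal Z_d$. Remove from $\cR$ the corresponding nowhere dense sets, for all $d$. For the remaining metrics $\dim\cH^2(g,A)\le\dim\cN(g,A)$ for all $A$, so the two spaces are equal.
\end{proof}

\section{Unique continuation}

Our metrics are not analytic, so we must show that the holonomy algebra is determined on any open set. Part (b) below is a version of \cite[Lemma 4.3.21]{DK} for arbitrary groups.

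\begin{lemma}\label{ucp}
Let $A$ be an instanton, and let $W$ be a Euclidean bundle with connection associated to $A$, pulled back to the universal cover $\widetilde M$.
\begin{enumerate}
\item[(a)] A $d_A$-closed section of $\Lambda^\pm\otimes W$ which vanishes on a nonempty open set is zero.
\item[(b)] A parallel section of $W$ over a connected open set extends to a parallel section over $\widetilde M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section $\tau$ of $\Lambda^\pm\otimes W$ satisfies $*\tau=\pm\tau$ or $*\tau=\pm\eta\wedge\tau$. So $d_A^*\tau$ is a pointwise linear function of $\tau$ and $d_A\tau$. If $d_A\tau=0$, the local components of $\tau$ therefore satisfy $|\Delta\tau|\le C(|\tau|+|\partial\tau|)$, where $\Delta$ is the scalar Laplacian. Part (a) follows from Aronszajn's theorem \cite{Ar}.

For (b), fix $r_1<r_2$ below the injectivity radius. We show that a parallel section $s$ defined near a point $x_0$ extends to a parallel section on the ball of radius $r_1$ about $x_0$. The sheaf of parallel sections is then locally constant, hence constant on $\widetilde M$.

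Use normal coordinates and the radial gauge at $x_0$. In this gauge $s$ is constant near $x_0$, and we extend it as a constant. Put $\kappa=d_As=As$ and $\tau=F_As$. Both vanish near $x_0$. The Bianchi identity and the radial gauge condition give
\[
d_A\tau=F_A\wedge\kappa,\qquad \kappa_j+r\partial_r\kappa_j=\sum_ix^i\tau_{ij}.
\]
Hence, with $v=(\kappa,\partial\kappa)$,
\begin{equation}\label{ineq}
|\Delta\tau|+|\partial_rv|\le C(|\tau|+|\partial\tau|+|v|)
\end{equation}
on an annulus $r_0<r<r_2$, where $r_0>0$ is so small that $\tau$ and $v$ vanish for $r\le2r_0$.

Let $\varphi=e^{-\nu r}$ with $\nu$ large and fixed. For smooth $f$ with compact support in the annulus and all large $k$, the $L^2$ norms satisfy
\[
k^3\|e^{k\varphi}f\|^2+k\|e^{k\varphi}\partial f\|^2\le C\|e^{k\varphi}\Delta f\|^2,\qquad
k^2\|e^{k\varphi}f\|^2\le C\|e^{k\varphi}\partial_rf\|^2.
\]
The first inequality is the standard Carleman estimate \cite[Chapter VIII]{Ho}. The second follows by integrating $\partial_r(e^{2k\varphi}f^2)$ along rays.

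Multiply $\tau$ and $v$ by a cutoff equal to $1$ for $r\le r_1$ and to $0$ near $r_2$. Apply the first estimate to the former and the second to the latter, and add. Since $\varphi$ is decreasing, \eqref{ineq} gives
\[
(k-C)\int_{r\le r_1}e^{2k\varphi}\bigl(|\tau|^2+|\partial\tau|^2+|v|^2\bigr)\le Ce^{2k\varphi(r_1)},
\]
with $C$ independent of $k$. Letting $k\to\infty$ shows that $d_As=0$ for $r\le r_1$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

Let $g$ be transcendental and satisfy Proposition~\ref{sard}, for both orientations of $H$ in case (C). By Lemma~\ref{trans} such metrics are residual. Let $A$ be an instanton with compact structure group. We first prove that $\cH^2_A(\kk_A)=0$ in case (C) and $\cH^2_A(\h_A)=0$ in case (R).

\subsection*{Step 1: reduction to an admissible connection}
In case (R), let $E$ be the bundle associated to a faithful orthogonal representation of $G$.

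In case (C) we argue as in \cite[Proposition 2.8]{BH}. Reduce $P$ to a bundle $P'$ whose group $G'$ is the closure of the holonomy group. Since $i_\xi F_A=0$, the horizontal lift of the Reeb flow preserves $A$, and hence a Riemannian metric on $P'$. Its closure is a torus of automorphisms of $(P',A)$ which maps onto $T$. The kernel consists of parallel gauge transformations, that is, of elements of the centre $Z(G')$. So $T$ acts on $P'/Z(G')$. A faithful orthogonal representation of $G'/Z(G')$ now gives a bundle $E$ with an admissible instanton.

The adjoint bundle of $P'/Z(G')$ is the orthogonal complement of the parallel sections in the adjoint bundle of $P'$. The projection of $\h_A$ to this complement is $\kk_A$. So the new instanton has holonomy algebra bundle $\kk_A$.

In both cases, then, we may assume that $A$ is admissible on $E$, and we must show that $\cH^2_A(\h)=0$ for $\h=\h_A\subset\so(E)$. In case (C) we may also assume that $\h$ has no nonzero parallel section over $M$.

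\subsection*{Step 2: a parallel splitting}
Let $\phi\in\cH^2_A(\h)$. It satisfies \eqref{orth} by Proposition~\ref{sard}. Choose an orthonormal frame of $E$ over the slice $S$ which is parallel in the $x^1$-direction, and extend it by the action of $T$. In this frame $A$ and $\phi$ are horizontal forms depending only on $x^1,\dots,x^n$, and $A_1=0$. So Theorem~\ref{local} applies.

Let $V$ be the pointwise span of all the sections $\nabla_{i_1}\cdots\nabla_{i_k}(\beta\cdot F_A)$ in \eqref{concl}. On a small ball $U'\subset M$ where its rank is maximal, $V$ is a parallel subbundle of $\h$. Lift $U'$ to $\widetilde M$, and apply Lemma~\ref{ucp}(b) to the orthogonal projection onto $V$. We obtain a parallel orthogonal splitting $\h=V\oplus V^\perp$ over $\widetilde M$ such that
\begin{equation}\label{split}
K^-\cdot F_A\subset V,\qquad K^+\cdot\phi\subset V^\perp\qquad\text{over }U'.
\end{equation}

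\subsection*{Step 3: vanishing}
We claim the following. \emph{Let $\psi$ be a $d_A$-closed section of $\Lambda^\pm\otimes\h$ over $M$. Let $W\subset\h$ be a parallel subbundle over $\widetilde M$ which contains $K^\pm\cdot\psi$ over $U'$. Then $\psi$ takes values in $W$ on all of $\widetilde M$.}

If $K^\pm=\Lambda^\pm$, apply Lemma~\ref{ucp}(a) to the $W^\perp$-component of $\psi$. Otherwise we are in case (C), and over $U'$ this component is $\omega\otimes s$ for some section $s$. It is closed, and $\omega\wedge$ is injective on $1$-forms, so $s$ is parallel. By Lemma~\ref{ucp}, $s$ extends to $\widetilde M$ and the component equals $\omega\otimes s$ everywhere. Thus $K^\pm\cdot\psi\subset W$ everywhere.

Let $W_0\subset W$ be the smallest parallel subbundle containing $K^\pm\cdot\psi$. It is invariant under deck transformations, so it descends to $M$. The $W_0^\perp$-component of $\psi$ is then $\omega\otimes s_0$, with $s_0$ a parallel section of $\h$ over $M$. Hence $s_0=0$, and the claim follows.

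By the claim and \eqref{split}, $F_A$ takes values in $V$ and $\phi$ takes values in $V^\perp$ on all of $\widetilde M$. The smallest parallel subbundle over $\widetilde M$ containing the values of $F_A$ descends to $M$, so it is $\h$. Therefore $V=\h$ and $\phi=0$. This proves Theorem~\ref{A}(1) and the first assertion of Theorem~\ref{B}.

\subsection*{Step 4: the moduli spaces}
Let $G$ be connected and semisimple. The holonomy group of $A$ is $G$ exactly when $\h_A=\g_P$. This condition is open, since it says that finitely many parallel transports of values of $F_A$ span a fibre of $\g_P$. When it holds, $A$ is irreducible and $\kk_A=\g_P$, so $\cH^2_A(\g_P)=0$. Statement (2) now follows from the theorem of Baraglia and Hekmati quoted in the introduction in case (C), and from \cite[\S4.2]{DK} in case (R).

For (3), let $M$ be simply connected and $A$ irreducible. The holonomy group is connected, so the centre of its Lie algebra gives parallel sections of $\g_P$. This centre is therefore zero. Hence the holonomy group is semisimple, and in particular compact. It is nontrivial if $G$ is, so it equals $G$ when $G$ is $SU(2)$ or $SO(3)=PU(2)$.

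Finally let $G=PU(p)$ with $p$ an odd prime, and suppose that $P$ does not lift to $SU(p)$. Let $G_1\subset SU(p)$ be the identity component of the preimage of the holonomy group. It acts irreducibly on $\mathbb C^p$, so it is simple, as $p$ is prime. It contains the centre of $SU(p)$, for otherwise it would map isomorphically onto the holonomy group and $P$ would lift. A compact simple group whose centre has order divisible by $p$ has type $A_{kp-1}$, or type $E_6$ with $p=3$. By dimension, $G_1=SU(p)$. So again the holonomy group is $G$, and (2) applies to all of $\mathcal M^*$.\qed

\begin{thebibliography}{BH2}

\bibitem[AB]{AB} T. Arai and K. Baba, \emph{Moduli spaces of contact instantons on Sasakian 5-manifolds with transverse Calabi--Yau structures and orbifold K3 surfaces}, arXiv:2603.29306.

\bibitem[Ar]{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

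\bibitem[At]{At} M. F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem[BH]{BH} D. Baraglia and P. Hekmati, \emph{Moduli spaces of contact instantons}, Adv. Math. 294 (2016), 562--595; arXiv:1401.5140.

\bibitem[BH2]{BH2} D. Baraglia and P. Hekmati, \emph{A foliated Hitchin--Kobayashi correspondence}, arXiv:1802.09699.

\bibitem[Br]{Br} P. J. Braam, \emph{Magnetic monopoles on three-manifolds}, J. Differential Geom. 30 (1989), 425--464.

\bibitem[Ch]{Ch} Y. S. Cho, \emph{Finite group actions on the moduli space of self-dual connections. I}, Trans. Amer. Math. Soc. 323 (1991), 233--261.

\bibitem[DK]{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[FU]{FU} D. S. Freed and K. K. Uhlenbeck, \emph{Instantons and four-manifolds}, Springer, 1984.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Linear partial differential operators}, Springer, 1963.

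\bibitem[Jo]{Jo} J. Johnson, \emph{K\"ahler differentials and differential algebra}, Ann. of Math. 89 (1969), 92--98.

\bibitem[KZ]{KZ} J. K\"all\'en and M. Zabzine, \emph{Twisted supersymmetric 5D Yang--Mills theory and contact geometry}, arXiv:1202.1956.

\bibitem[Kr]{Kr} P. B. Kronheimer, \emph{Four-manifold invariants from higher-rank bundles}, J. Differential Geom. 70 (2005), 59--112; arXiv:math/0407518.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Se]{Se} G. Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES 34 (1968), 129--151.

\bibitem[SU]{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem[Ta]{Ta} C. H. Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. 19 (1984), 517--560.

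\bibitem[Wa]{Wa} S. Wang, \emph{A higher dimensional foliated Donaldson theory, I}, arXiv:1212.6774.

\bibitem[We]{We} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023), 93--230.

\bibitem[Wi]{Wi} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994), 769--796.

\end{thebibliography}

\end{document}
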